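\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UPP}{\mathsf{UPP}}
\newcommand{\xor}{\mathsf{XOR}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mon}{\mathrm{mon}_{\pm}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Sign changes and the communication complexity of\\ symmetric \textsf{XOR} functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
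\maketitle

\begin{abstract}
We determine, up to constant factors, the unbounded error ($\UPP$) and weakly-unbounded error ($\PP$) communication complexities of $F\circ\xor$ for every symmetric function $F$ on $n$ bits. Earlier work estimated them, up to polylogarithmic factors, by the number $k$ of points $i$ at which the predicate $D$ of $F$ satisfies $D(i-1)\ne D(i+1)$. The answer depends on where these points lie, through an explicit logarithmic potential $\Phi$ and their largest distance $r$ from $\{0,n\}$. For $k\ge1$ we show the following.
\begin{itemize}
\item $\UPP(F\circ\xor)=\Theta(\Phi+\min\{r,\log\log n\})$ and $\PP(F\circ\xor)=\Theta(\Phi+\log n)$.
\item The polynomial margin of $F$ is $2^{-\Theta(\Phi)}$, and its Threshold of Parity circuit size is $2^{\Theta(\Phi+\log n)}$.
\item In terms of $k$ alone, the best known $\UPP$ lower bound improves from $\Omega(k/\log^5n)$ to $\Omega(k/\log(2n/k))$, which is optimal for $k\ge\log^2n$. The same lower bound holds for symmetric $\AND$ functions, improving a theorem of Sherstov.
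\item For $1\le\ell\le n/2$, the sign rank of $\ell$-Hamming Distance is $(\ell+\min\{2^\ell,\log n\})^{\Theta(1)}$. So the $2^{O(\ell)}$ bound of G\"o\"os, Harms, Imbach and Sokolov is optimal for large $n$, and yet the sign rank is always polynomial in $\ell$ and $\log n$.
\end{itemize}
\end{abstract}

\section{Introduction}

Alice and Bob hold strings $x,y\in\{0,1\}^n$ and wish to evaluate $f(x,y)$ using private random coins. A protocol has \emph{advantage} $\epsilon$ if it is correct with probability at least $1/2+\epsilon$ on every input. In the unbounded error model of Paturi and Simon \cite{PS86}, any positive advantage is acceptable and only the communicated bits are counted. The optimal cost, $\UPP(f)$, is the logarithm of the sign rank of $f$ up to an additive constant. In the weakly-unbounded error model of Babai, Frankl and Simon \cite{BFS86}, the cost includes an additional $\log(1/\epsilon)$. The optimal cost is then denoted $\PP(f)$.

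We study the functions $(F\circ\xor)(x,y)=F(x\oplus y)$, where $F(z)=D(|z|)$ depends only on the Hamming weight $|z|$. These are exactly the problems whose answer is a function of the distance between the two inputs. Zhang and Shi \cite{ZS09} conjectured that their unbounded error complexity is essentially the \emph{odd-even degree} $k$, the number of $i$ with $D(i-1)\ne D(i+1)$. Chattopadhyay and Mande \cite{CM17} proved the weakly-unbounded version,
\[
\Omega(k/\log(n/k))\le\PP(F\circ\xor)\le O(k\log n),
\]
by showing that the discrepancy of $F\circ\xor$ is equivalent to the polynomial margin of $F$. They also proved $\UPP$ lower bounds when $D$ has period at most $n^{1/2-\epsilon}$. Hatami and Qian \cite{HQ17}, and independently Ada, Fawzi and Kulkarni \cite{AFK17}, settled the conjecture in the form
\[
\Omega(k/\log^5n)\le\UPP(F\circ\xor)\le O(k\log n).
\]
Both proofs reduce to Sherstov's theorem on symmetric $\AND$ functions \cite{She11} and inherit its factor $\log^5 n$. To our knowledge this factor has not been improved for either family.

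More recently, G\"o\"os, Harms, Imbach and Sokolov \cite{GHIS25} showed that deciding whether two strings are at distance $\ell$ has sign rank $2^{O(\ell)}$, independently of $n$. Thus the upper bound above can be far from the truth even when $k=2$. The lower bounds we know of for Hamming distance problems are only polynomial in $\ell$. For example, Frick, Hosseini and Vasileuski \cite{FHV26} show that separating distance at most $\ell$ from distance at least $n-\ell$ has sign rank $(2-o(1))\ell$.

In this work we close these gaps, for all symmetric functions and all $n$.

\subsection{Our Results}

Logarithms are to base $2$, and all implied constants are absolute. For $0\le t\le n$ write $\nm t=\min\{t,n-t\}$.

\begin{definition}[Potential]
Let $F:\{0,1\}^n\to\{-1,1\}$ be symmetric with predicate $D$. Its set of \emph{sign changes} is $T=\{i\in\{1,\dots,n-1\}:D(i-1)\ne D(i+1)\}$. We call $F$ \emph{simple} if $T=\emptyset$, that is, if $F$ is constant, parity, or the negation of parity. Otherwise we put $k=|T|$, $r=\max_{i\in T}\nm i$, and
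\[
\Phi=\Phi(F)=\max_{t\in\{0,\dots,n\}}\ \sum_{i\in T}\log\left(1+\frac{\min\{\nm t,\nm i\}}{1+|t-i|}\right).
\]
\end{definition}

Simple functions have constant complexity, so \emph{from now on $F$ is symmetric and not simple}. Up to an additive constant, $r$ is the parameter $r(F)$ of \cite{ZS09,AFH12,CM17}. The potential is large when many sign changes are close together, relative to their distance from the ends. It compares with $k$ as follows.

\begin{proposition}\label{prop:k}
We have $\Phi\ge\sqrt k/2$ and
\[
\Omega\big(k/\log(2n/k)\big)\le\Phi\le O\big(k\log(2n/k)\big).
\]
Each of the two displayed bounds is attained for all $n$ and all $k$ with $\log^2n\le k<n$.
\end{proposition}

\subsubsection{Polynomial complexity measures of symmetric functions}

Let $m(F)$ be the polynomial margin, $\mon(F)$ the minimum size of a Threshold of Parity circuit, and $wt_{1/3}(F)$ the approximate weight. These are defined in Section~\ref{sec:prelims}. Theorem 1.4 of \cite{CM17} bounds $\log(1/m(F))$ and $\log\mon(F)$ from below by $\Omega(k/\log(n/k))$, and $\log wt_{1/3}(F)$ from below by $\Omega(r)$ once $r$ exceeds a constant. We determine the first two quantities and show that the third bound is tight.

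\begin{theorem}\label{thm:poly}
\hspace{2em}
\begin{enumerate}
\item $\log(1/m(F))=\Theta(\Phi)$.
\item $\log\mon(F)=\Theta(\Phi+\log n)$.
\item $\log wt_{1/3}(F)=O(r)$.
\end{enumerate}
\end{theorem}

Part 3 removes the factor $\log(n/r)$ from the upper bound used in \cite{CM17,AFK17}.

\subsubsection{$\PP$ complexity}

\begin{theorem}\label{thm:pp}
$\PP(F\circ\xor)=\Theta(\Phi+\log n)$.
\end{theorem}

The term $\log n$ comes from the coins being private. The discrepancy of $F\circ\xor$ lies between $m(F)/4$ and $m(F)$ \cite[Theorem 1.7]{CM17}, so it equals $2^{-\Theta(\Phi)}$.

\subsubsection{$\UPP$ complexity}

The following is our main result.

\begin{theorem}\label{thm:main}
$\UPP(F\circ\xor)=\Theta\big(\Phi+\min\{r,\log\log n\}\big)$.
\end{theorem}

Together with Proposition~\ref{prop:k}, it gives
\[
\Omega\big(k/\log(2n/k)\big)\le\UPP(F\circ\xor)\le O\big(k\log(2n/k)\big),
\]
and neither side can be improved when $k\ge\log^2n$. This is the sharp form of the Zhang--Shi conjecture. The theorem also gives the bound $\Omega(\sqrt k)$, which has no dependence on $n$.

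We record three further consequences. For $A\subseteq\mathbb Z_m$, let $\MOD_m^A(z)=-1$ exactly when $|z|\bmod m$ lies in $A$. For odd $m$, the $\UPP$ lower bound of \cite{CM17} for this function is about $n/m^2$, and that of \cite{HQ17,AFK17} is $\Omega(n/(m\log^5n))$.

\begin{corollary}\label{cor:mod}
If $3\le m\le n/2$ and $\MOD_m^A$ is not simple, then $\UPP(\MOD_m^A\circ\xor)=\Omega(n/m+\log n)$. This is tight for $A=\{0\}$.
\end{corollary}

\begin{corollary}\label{cor:hd}
Let $n\ge4$ and $1\le\ell\le n/2$. Each of the problems ``$\dist(x,y)=\ell$'' and ``$\dist(x,y)\le\ell$'' has sign rank $(\ell+\min\{2^\ell,\log n\})^{\Theta(1)}$.
\end{corollary}

The last consequence replaces $\log^5n$ by $\log(2n/k)$ in Sherstov's theorem.

\begin{corollary}\label{cor:and}
If $D:\{0,\dots,n\}\to\{-1,1\}$ satisfies $D(t-1)\ne D(t)$ for $k\ge1$ values of $t$, then $D(|x\wedge y|)$ has unbounded error complexity $\Omega(k/\log(2n/k))$.
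\end{corollary}

\subsection{Proof outline}

\subsubsection{The potential}

By Forster's theorem \cite{For02}, small sign rank yields a sign representation with large \emph{average} margin; see \cite{HHPTZ22} for this viewpoint. After symmetrization, the representation is a univariate polynomial of weight at most $1$. We show that such a polynomial is bounded on a complex disc whose radius is proportional to the number of variables. Each sign change gives a zero. By the Schwarz lemma, the zeros make the polynomial small near the centre of the disc, which is where the binomial distribution is concentrated.

This replaces the smooth dual polynomials of \cite{She11,RS10}. The closest earlier argument is that of Bun and Juvekar \cite{BJ26} for intersections of halfspaces. They also symmetrize a Forster arrangement, prove that the result is smooth, and apply concentration, working on the sphere with Taylor approximation. The complex-analytic estimate used here lets us account for the position of every zero. For the matching upper bound we show that a Blaschke product with the same zeros has small weight.

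\subsubsection{The term $\min\{r,\log\log n\}$}

For the lower bound we use a single sign change to embed a problem on $[q]^s$. In low dimension, a vector almost always has a very close neighbour with different coordinates. This forces the entries at the sign change to be tiny, and a large submatrix is then nearly diagonal. Pigeonholing on the sphere was used for sign rank in \cite{APPRS05}, and the rank bound for nearly diagonal matrices is classical \cite{Alon09}.

For the upper bound, sampling monomials handles all pairs at polylogarithmic distance. To handle the other pairs we build a nonnegative matrix of rank $\mathrm{poly}(r,\log n)$ that vanishes up to distance $r$ and is positive on far pairs. It comes from a few random partitions of the cube, produced by correlated sampling in the style of \cite{Bro97,KT02}. There are too few partitions for a union bound over all points. However, the points at which they fail form components of small diameter, and these components serve as one more partition. This step follows the shattering idea of Beck \cite{Beck91}, with a dyadic renormalization of a kind familiar in percolation theory \cite{Rath15}.

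\section{Preliminaries}\label{sec:prelims}

We write $\bar y$ for the complement of a string $y$, and $B(x,r)$ for the Hamming ball of radius $r$ around $x$.

\subsection{Polynomials}

Every $p:\{0,1\}^n\to\R$ has a unique expansion $\sum_S\hat p(S)\chi_S$, where $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. Its \emph{weight} is $wt(p)=\sum_S|\hat p(S)|$. Weight is a norm and is submultiplicative. It does not increase when variables are fixed, permuted or complemented.

We say that $p$ \emph{sign represents} $F$ if $pF>0$ everywhere. The fewest monomials $\chi_S$ in such a $p$ is $\mon(F)$. The \emph{margin} of $F$ is $m(F)=\max_{wt(p)\le1}\min_xp(x)F(x)$. Finally, $wt_{1/3}(F)$ is the infimum of $wt(p)$ over all $p$ with $|p-F|<1/3$ everywhere.

For $0\le\lambda\le1$, the function $\lambda^{|x|}=\prod_i\big(\frac{1+\lambda}2+\frac{1-\lambda}2\chi_{\{i\}}(x)\big)$ has weight $1$. This standard fact is used, for example, in \cite{CHZZ24}. Since $1/(t+a)=\int_0^1\lambda^{t+a-1}\,d\lambda$, it follows that
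\begin{equation}\label{eq:inv}
wt\left(\frac1{|x|+a}\right)\le\frac1a\qquad(a\ge1).
\end{equation}

\begin{lemma}[Sampling, as in \cite{BS92}]\label{lem:sample}
For every nonempty $Z\subseteq\{0,1\}^n$ there is an average $p$ of $O(\log(2|Z|)/m(F)^2)$ signed monomials such that $pF\ge m(F)/2$ on $Z$.
\end{lemma}
\begin{proof}
A polynomial of weight $1$ attaining the margin is the expectation of a random signed monomial. Take independent samples, and apply Hoeffding's inequality with a union bound over $Z$.
\end{proof}

\subsection{Communication complexity}

The \emph{sign rank} $sr(A)$ of a sign matrix $A$ is the least rank of a real matrix whose entries have the same strict signs. We identify a two-party function with its matrix. The output of a protocol is determined by its transcript, so nonconstant functions cost at least one bit. We use the standard facts
\[
\UPP(f)=\log sr(f)\pm O(1)\ \ \cite{PS86},\qquad \UPP(f)\le\PP(f),\qquad sr(F\circ\xor)\le\mon(F).
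\]
Rank is submultiplicative under entrywise products. We also need two published results.

\begin{theorem}[Forster \cite{For02}]\label{thm:forster}
If a sign matrix $A$ has sign rank $d$, then there are unit vectors $u_x,v_y\in\R^d$ with $A_{xy}\ip{u_x}{v_y}>0$ for all $x,y$, and with $\E_x\,u_xu_x^{\top}=I/d$ for a uniformly random row $x$. In particular, for uniform independent $x,y$,
\[
\E|\ip{u_x}{v_y}|\ge\E\ip{u_x}{v_y}^2=1/d.
\]
\end{theorem}

\begin{theorem}[G\"o\"os, Harms, Imbach and Sokolov \cite{GHIS25}]\label{thm:ghis}
For $0\le j\le n$ there is a real matrix $A_j$ of rank at most $4^j$, indexed by $\{0,1\}^n$, such that $A_j(x,y)\ne0$ if and only if $\dist(x,y)\ge j$.
\end{theorem}

\subsection{Symmetric functions}

The $j$th \emph{shell} is the set $\{i:2^j\le\nm i<2^{j+1}\}$. It is a union of two intervals, each with at most $2^j$ integers.

\begin{lemma}\label{lem:basic}
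\hspace{2em}
\begin{enumerate}
\item $\Phi\ge\log(1+r)\ge1$, and every shell contains at most $2\Phi$ points of $T$.
\item $m(F)\le1/2$ and $sr(F\circ\xor)\ge2$.
\item The matrix $F\circ\xor$ has at least $2^{n-1}$ distinct rows.
\item Some $G\in\{\pm1,\pm\chi_{[n]}\}$ agrees with $F$ on all inputs of weight $t$ with $\nm t>r$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For the first claim take $t\in T$ with $\nm t=r$. For the second, note that if $t$ and $i$ lie in the same interval of a shell, then $i$ contributes at least $1$ to the sum at $t$.

2. Let $i\in T$, and take a two-dimensional subcube with weights $i-1,i,i,i+1$. On it the values of $F$ multiply to $-1$, while those of any $\chi_S$ multiply to $1$. So the average of $F\chi_S$ over the subcube has absolute value $1/2$, which gives $m(F)\le1/2$. In particular $F$ is not $\pm\chi_S$, so $F(x\oplus y)$ is not of the form $a(x)b(y)$.

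3. The strings $z$ with $F(\cdot\oplus z)=F$ form a subgroup invariant under permutations. If it contained a string other than $0^n$ and $1^n$, it would contain all strings of weight two, and $F$ would be simple.

4. We have $D(t)=D(t+2)$ whenever $r<t<t+2<n-r$.
\end{proof}

\section{Average margin of symmetric functions}

In this section we prove the lower bounds that involve $\Phi$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that $sr(F\circ\xor)\ge2^{c\Phi}$ and $m(F)\le2^{-c\Phi}$.
\end{theorem}

\subsection{From sign rank to polynomials}

Let $V\subseteq\{0,1\}^N$ be the group of strings of even weight. For $f:V\to\{-1,1\}$ define the \emph{average margin}
\[
\overline m(f)=\sup\big\{\E_{z\in V}|p(z)|\ :\ wt(p)\le1,\ pf>0\text{ on }V\big\}.
\]

\begin{lemma}\label{lem:avg}
If the $V\times V$ matrix $f(x\oplus y)$ has sign rank $d$, then $\overline m(f)\ge1/d$.
\end{lemma}
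\begin{proof}
Take $u_x,v_y$ from Theorem~\ref{thm:forster}, and let $p(z)=\E_{x\in V}\ip{u_x}{v_{x\oplus z}}$. All terms in this average have the sign $f(z)$. Hence $pf>0$ and $\E|p|\ge1/d$. Expanding $u$ and $v$ in the characters of $V$ gives $p=\sum_\chi\ip{\hat u(\chi)}{\hat v(\chi)}\chi$. By Cauchy--Schwarz and Parseval, the absolute values of these coefficients sum to at most $1$. Every character of $V$ is the restriction of some $\chi_S$, so $p$ extends to a polynomial of weight at most $1$.
\end{proof}

\subsection{Krawtchouk polynomials in a disc}

The average of $\chi_S(z)$ over all $S\subseteq[N]$ of size $j$ equals $K_j(s)$, where $s=N-2|z|$ and the real polynomials $K_j$ are defined by
\[
K_0=1,\qquad K_1=s/N,\qquad (N-j)K_{j+1}=sK_j-jK_{j-1}.
\]
The recurrence follows by multiplying the average by $s=\sum_i\chi_{\{i\}}(z)$.

\begin{lemma}\label{lem:disc}
If $N\ge32$, then $|K_j(s)|\le1$ for all $j\le N/2$ and all complex $s$ with $|s|\le N/8$.
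\end{lemma}
\begin{proof}
Put $M_j=\max\{|K_j(s)|,|K_{j+1}(s)|\}$ and $\theta_j=(N/8+j)/(N-j)$. Then $M_0=1$ and $|K_{j+1}(s)|\le\theta_jM_{j-1}$, so $M_j\le\max\{1,\theta_j\}M_{j-1}$. We have $\theta_j\le1/2$ for $j\le N/4$, $\theta_j\le1$ for $j\le7N/16$, and $\theta_j\le5/4$ for $j\le N/2$.

Thus $M_j\le1$ for $j\le7N/16$, and $M_{j+1}\le M_{j-1}/2$ as long as $j+1\le N/4$. For $7N/16<j\le N/2$ we conclude that $M_j\le2^{-\lfloor N/8\rfloor}(5/4)^{N/16+1}\le1$.
\end{proof}

\subsection{Localizing the potential}

The disc only sees sign changes near its centre. The next lemma shows that this costs only a constant factor. Fix $A=2^{32}$. For a given $t$ write $d_i=1+|t-i|$, and define
\[
\Psi=\max_t\sum_{i\in T:\ d_i\le\nm t/A}\log(\nm t/d_i).
\]

\begin{lemma}\label{lem:local}
$\Phi=O(\Psi+1)$.
\end{lemma}
\begin{proof}
Cut the $j$th shell into at most $2A$ intervals, each with at most $\max\{1,2^j/A\}$ integers. If $2^j\ge A$, any $t,i$ in the same interval satisfy $d_i\le\nm t/A$, so the interval holds at most $\Psi$ points of $T$. Hence every shell holds $O(\Psi+1)$ points of $T$.

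Now fix $t$ with $\nm t\ge1$, and consider the sum defining $\Phi$. A point with $d_i\le\nm t/A$ contributes at most $2\log(\nm t/d_i)$, so these points contribute at most $2\Psi$ in total. Any other point has $\max\{\nm t,\nm i\}\le(A+1)d_i$, and so contributes at most
\[
2(A+1)\,\frac{\min\{\nm t,\nm i\}}{\max\{\nm t,\nm i\}}.
\]
Summing over the shells gives a geometric series with total $O(\Psi+1)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:basic}(2) and Lemma~\ref{lem:local}, it suffices to show that $sr(F\circ\xor)\ge2^{\Psi/8}$ and $m(F)\le2^{-\Psi/8}$. We may assume $\Psi>0$.

Let $t$ attain $\Psi$, and put $R=\nm t\ge A$. Among the points contributing to $\Psi$, those of one parity form a set $I$ with
\[
\psi:=\sum_{i\in I}\log(R/d_i)\ge\Psi/2.
\]
Write $\nu=|I|$, and note that $\psi\ge32\nu$. Let $N=2(R-1)$, and choose $b\in\{t-R,t-R+1\}$ so that $i-b$ is odd for $i\in I$. Then $0\le b\le n-N$ and $b+N/2\in\{t-1,t\}$.

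Define $f(z)=D(b+|z|)$ on $V\subseteq\{0,1\}^N$. It is a restriction of $F$, so $m(F)\le\overline m(f)$, and $sr(F\circ\xor)\ge1/\overline m(f)$ by Lemma~\ref{lem:avg}. It remains to prove that $\overline m(f)\le2^{-\psi/4}$.

Let $wt(p)\le1$ and $pf>0$ on $V$. Averaging over permutations preserves these conditions and also $\E_V|p|$, so we may take $p$ symmetric. On $V$ we have $\chi_S=\chi_{[N]\setminus S}$. Hence $p(z)=P(N-2|z|)$ on $V$, where $P=\sum_{j\le N/2}a_jK_j$ and $\sum_j|a_j|\le1$. By Lemma~\ref{lem:disc}, $|P|\le1$ on the disc of radius $\rho=N/8\ge R/5$.

For each $i\in I$, the polynomial $P$ has opposite signs at the two points $N-2(i-b\pm1)$. So it has a real zero $s_i$ strictly between them. These zeros are distinct, and $|s_i|\le4d_i\le\rho/2$. Dividing $P$ by the corresponding Blaschke factors and applying the maximum principle, we get, for real $|s|\le\rho/2$,
\[
|P(s)|\le\prod_{i\in I}\left|\frac{\rho(s-s_i)}{\rho^2-ss_i}\right|\le\prod_{i\in I}\frac{2(|s|+4d_i)}{\rho}.
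\]
If $|s|>\rho/2$, the last product is at least $1$. Since $|p|\le1$, this product therefore bounds $|p(z)|$ for every $z\in V$, with $s=N-2|z|$.

By Khintchine's inequality, $(\E|s|^\nu)^{1/\nu}\le\sqrt{\nu N}$ for uniform $z\in\{0,1\}^N$. Conditioning on $V$ at most doubles this, so $(\E_V|s|^\nu)^{1/\nu}\le3\sqrt{\nu R}$. H\"older's inequality now gives
\[
\E_V|p|\le\prod_{i\in I}\frac{10(3\sqrt{\nu R}+4d_i)}{R}\le\prod_{i\in I}70\sqrt{\frac{\max\{\nu,d_i\}}{R}}.
\]
The $j$th smallest $d_i$ is at least $j/2$, so $\prod_i\max\{1,\nu/d_i\}\le(2\nu)^\nu/\nu!\le(2e)^\nu$. Therefore
\[
\E_V|p|\le(70\sqrt{2e})^\nu\,2^{-\psi/2}\le2^{8\nu-\psi/2}\le2^{-\psi/4}.\qedhere
\]
\end{proof}

\section{Polynomials of small weight}

In this section we prove Theorems~\ref{thm:poly} and~\ref{thm:pp}.

\subsection{A polynomial of large margin}

For a set $I$ of positive integers, let $B_I(t)=\prod_{i\in I}\frac{t-i}{t+i}$.

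\begin{lemma}\label{lem:blaschke}
Let $I\subseteq T\cap[1,n/2]$. Then $|B_I(t)|\ge2^{-4\Phi}$ for all $t\in\{0,\dots,n\}\setminus I$, and $wt(B_I(|x|))\le2^{8\Phi}$.
\end{lemma}
\begin{proof}
Put $t'=\min\{t,\lfloor n/2\rfloor\}$. For $i\in I$ we have $\min\{t,i\}=\min\{\nm{t'},\nm i\}$ and $|t-i|\ge(1+|t'-i|)/2$. Hence
\[
\frac{t+i}{|t-i|}=1+\frac{2\min\{t,i\}}{|t-i|}\le\left(1+\frac{\min\{\nm{t'},\nm i\}}{1+|t'-i|}\right)^4.
\]
Multiplying over $i$ proves the first claim.

For the second, expand in partial fractions: $B_I(t)=1+\sum_{i\in I}c_i/(t+i)$. Here $|c_i|=2i/|B_{I\setminus\{i\}}(i)|\le2i\cdot2^{4\Phi}$ by the first claim. By \eqref{eq:inv} and $|I|\le r\le2^\Phi$, the weight is at most $1+2^{5\Phi+1}\le2^{8\Phi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, Part 1]
The lower bound is in Theorem~\ref{thm:lower}. For the upper bound, let $b\in\{0,1\}$ and define
\[
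I_b=\{i\in T:i\le n/2,\ i\not\equiv b\bmod 2\},\qquad J_b=\{n-i:i\in T,\ i>n/2,\ i\not\equiv b\bmod 2\}.
\]
For a suitable sign $\sigma_b$,
\begin{equation}\label{eq:factor}
D(t)=\sigma_b\,\mathrm{sgn}\big(B_{I_b}(t)\,B_{J_b}(n-t)\big)\qquad\text{for all }t\equiv b\bmod 2,
\end{equation}
because both sides change sign between $t$ and $t+2$ exactly when $t+1\in T$. Reversing the predicate does not change $\Phi$, so Lemma~\ref{lem:blaschke} applies to $J_b$ as well as $I_b$. Thus
\[
p(x)=\sum_{b\in\{0,1\}}\sigma_b\,\frac{1+(-1)^b\chi_{[n]}(x)}2\,B_{I_b}(|x|)\,B_{J_b}(n-|x|)
\]
satisfies $pF\ge2^{-8\Phi}$ and $wt(p)\le2^{16\Phi+1}$. Hence $m(F)\ge2^{-25\Phi}$.
\end{proof}

\subsection{Consequences for monomial and $\PP$ complexity}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, Part 2, and of Theorem~\ref{thm:pp}]
Lemma~\ref{lem:sample} with $Z=\{0,1\}^n$ gives an average of $n2^{O(\Phi)}$ signed monomials that represents $F$ with margin $2^{-O(\Phi)}$. This bounds $\mon(F)$. It also gives a protocol. Alice picks a random term $\pm\chi_S$ and sends its index and $\chi_S(x)$, and Bob announces $\pm\chi_S(x)\chi_S(y)$. The cost, including the penalty for the advantage, is $O(\Phi+\log n)$.

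Both lower bounds $\Omega(\Phi)$ follow from Theorem~\ref{thm:lower}. For the bounds $\Omega(\log n)$ we use Lemma~\ref{lem:basic}(3). A row of $F\circ\xor$ is determined by the values at $x$ of the monomials in a sign representation, so $\mon(F)\ge n-1$.

Finally, take a $c$-bit protocol with advantage $\epsilon$. Its probability of outputting $1$ is $\sum_\tau a_\tau(x)b_\tau(y)$, where there are at most $2^c$ terms and $a_\tau,b_\tau\in[0,1]$. Knowing each $a_\tau(x)$ to within $\epsilon2^{-c}$ determines row $x$. So $2^{n-1}\le(1+2^c/\epsilon)^{2^c}$, which implies $n-1\le4^c/\epsilon$.
\end{proof}

\subsection{Approximate weight}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, Part 3]
Let $\lambda=1/200$. For $0\le j\le r$ define
\[
\delta_j(t)=\lambda^{t-j}\prod_{0\le i\le2r,\ i\ne j}\frac{t-i}{t+2r}\cdot\frac{j+2r}{j-i}.
\]
Then $\delta_j(j)=1$, and $\delta_j$ vanishes at the other integers of $[0,2r]$. The factors $(j+2r)/(j-i)$ have product at most $(3r)^{2r}/(j!\,(2r-j)!)\le(3e)^{2r}$ in absolute value. So for $t>2r$ we have $|\delta_j(t)|\le\lambda^{r+1}(3e)^{2r}\le3^{-r}/200$. By \eqref{eq:inv}, each factor $(|x|-i)/(|x|+2r)$ has weight at most $3$. Hence $wt(\delta_j(|x|))=2^{O(r)}$.

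By Lemma~\ref{lem:basic}(4), $F-G$ is a combination of at most $2(r+1)$ indicators of events $|x|=j$ or $n-|x|=j$ with $j\le r$, with coefficients of absolute value at most $2$. Replace each indicator by $\delta_j(|x|)$ or $\delta_j(n-|x|)$. The total error is at most $4(r+1)3^{-r}/200<1/3$.
\end{proof}

\section{Sign rank of symmetric \textsf{XOR} functions}

In this section we account for the term $\min\{r,\log\log n\}$ and prove Theorem~\ref{thm:main}.

\subsection{A lower bound from one sign change}

\begin{lemma}\label{lem:agree}
Let $s\ge1$ and $q\ge2^{2^{s+3}}$. Suppose a sign matrix indexed by $[q]^s\times[q]^s$ has one sign on all pairs that agree in no coordinate, and the opposite sign on all pairs that agree in exactly one coordinate. Then its sign rank is at least $2^{(s-1)/2}$.
\end{lemma}
\begin{proof}
Let $d$ be the sign rank. We may assume $d\le2^{s/2}$. Take $u_x,v_y$ from Theorem~\ref{thm:forster}, and put $M(x,y)=\ip{u_x}{v_y}$. For $S\subseteq[s]$, let $\mathcal D_S$ be the distribution in which $x$ is uniform, $y$ equals $x$ on $S$, and the other coordinates of $y$ are uniform and independent. We first show that
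\begin{equation}\label{eq:tiny}
\E_{\mathcal D_S}M(x,y)^2\le4^{-s}\qquad\text{for }S\ne\emptyset.
\end{equation}

Let $\eta=2^{-s-1}$. By the usual volume argument, the unit sphere can be partitioned into $C\le(5/\eta)^d$ cells of diameter at most $\eta$. For $J\subseteq S$, let $x^J$ be a fresh sample from the distribution of $x$ conditioned on its coordinates outside $J$ and on the cell containing $u_x$. We claim that $\Pr[x^J_j=x_j]\le C/q$ for $j\in J$. Indeed, fix the coordinates outside $J$. If a cell has probability $\pi$, then given that cell, each value of $x_j$ has probability at most $1/(q\pi)$. So each cell contributes at most $1/q$.

Fix $j_0\in S$, and let $x'=x^{S\setminus\{j_0\}}$ and $x''=x^S$. Except with probability $2sC/q$, the string $x'$ agrees with $y$ only at $j_0$, and $x''$ agrees with $y$ nowhere. In that case $M(x',y)$ and $M(x'',y)$ have opposite signs. Both are within $\eta$ of $M(x,y)$, so $|M(x,y)|\le\eta$. Hence the left side of \eqref{eq:tiny} is at most $\eta^2+2sC/q$. This is at most $4^{-s}$, because
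\[
\log(3s4^sC)\le\log(3s)+2s+(s+4)2^{s/2}\le2^{s+3}\le\log q.
\]

Now choose $a^0,a^1\in[q]^s$ uniformly and independently. For $\omega\in\{0,1\}^s$ let $x(\omega)=(a_1^{\omega_1},\dots,a_s^{\omega_s})$, and form the $2^s\times2^s$ matrix $Q_{\omega\omega'}=M(x(\omega),x(\overline{\omega'}))$. The pair indexing this entry has distribution $\mathcal D_S$ with $S=\{j:\omega_j\ne\omega'_j\}$. By Theorem~\ref{thm:forster} and \eqref{eq:tiny},
\[
\E\sum_\omega|Q_{\omega\omega}|\ge2^s/d,\qquad \E\nm Q_F^2\le2^s/d+1.
\]
Since $Q$ has rank at most $d$, comparing its trace norm with its Frobenius norm gives $\sum_\omega|Q_{\omega\omega}|\le\sqrt d\,\nm Q_F$. Thus $2^s/d\le\sqrt{2^s+d}\le2^{(s+1)/2}$, as required.
\end{proof}

\begin{theorem}\label{thm:loglog}
$\log sr(F\circ\xor)=\Omega(\min\{r,\log\log n\})$.
\end{theorem}
\begin{proof}
After complementing Bob's input if necessary, we have $r\in T$. Let
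\[
s=\min\{\lfloor(r+1)/2\rfloor,\ \lfloor\log\log n\rfloor-4\}.
\]
Since the sign rank is at least $2$, we may assume $s\ge2$. Put $q=2^{2^{s+3}}\le\sqrt n$.

Encode each coordinate of $x,y\in[q]^s$ by its indicator vector in $\{0,1\}^q$. This uses $sq\le n/2$ bits. Add $r+1-2s\le n/2$ bits on which Alice has $1$ and Bob has $0$, and fill the rest with zeros. If $x$ and $y$ agree in $a$ coordinates, their encodings are at distance $r+1-2a$. Since $D(r+1)\ne D(r-1)$, Lemma~\ref{lem:agree} applies.
\end{proof}

\subsection{Separating far pairs}

We say that a function $h$ on the cube, with any range, \emph{$r$-separates} $x$ from $y$ if $h$ is constant on $B(x,r)$ and $h(y)\ne h(x)$.

\begin{theorem}\label{thm:sep}
For all integers $n\ge2$ and $r\ge1$, there are an integer $\Delta_0$ with $r<\Delta_0=O(r^2\log n)$ and a family of $O(r^2\log^6n)$ functions on $\{0,1\}^n$ with the following property. Whenever $\dist(x,y)\ge\Delta_0$, some function in the family $r$-separates $x$ from $y$.
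\end{theorem}

The main case is that of pairs at constant relative distance. Throughout this subsection, $\epsilon=2^{-11}$.

\begin{lemma}\label{lem:top}
There is a constant $C$ such that the following holds for all integers $\kappa\ge1$ and $N\ge C\kappa^2$. There are $O(\kappa^2\log^3N)$ functions on $\{0,1\}^N$ such that, whenever $\dist(x,y)\ge\epsilon N$, one of them $\kappa$-separates $x$ from $y$.
\end{lemma}

We prove the lemma in three steps. We define a random function, analyze it on certain finite configurations of points, and show that every long walk contains such a configuration.

\paragraph{A random function.}
Let $\beta=1/(4\kappa)$. Let $\pi_x$ be the distribution obtained from $x$ by flipping each bit independently with probability $(1-\beta)/2$. Give $\{0,1\}^N\times(0,\infty)$ the product $\mu$ of counting measure and Lebesgue measure, and put
\[
A_x(\lambda)=\{(c,\tau):\tau\le\lambda\pi_x(c)\},\qquad\text{so that }\mu(A_x(\lambda))=\lambda.
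\]
Since $\big(\frac{1+\beta}{1-\beta}\big)^\kappa\le e^{2/3}<2$, we have
\begin{equation}\label{eq:nest}
A_x(1/2)\subseteq A_y(1)\subseteq A_x(2)\qquad\text{for }y\in B(x,\kappa).
\end{equation}
Also $\sum_c\min\{\pi_x(c),\pi_y(c)\}\le\sum_c\sqrt{\pi_x(c)\pi_y(c)}=(1-\beta^2)^{\dist(x,y)/2}$, so
\begin{equation}\label{eq:overlap}
\mu\big(A_x(2)\cap A_y(2)\big)\le2\exp\big(-\dist(x,y)/(32\kappa^2)\big).
\end{equation}

Let $\Pi$ be a Poisson process with intensity $\mu$, and let $h_\Pi(x)$ be the finite set $\Pi\cap A_x(1)$. Say that $\Pi$ \emph{secures} $x$ if it meets $A_x(1/2)$ and misses $A_x(2)\setminus A_x(1/2)$. Say that $\Pi$ \emph{links} $x$ and $y$ if it meets $A_x(2)\cap A_y(2)$. If $\Pi$ secures $x$, then by \eqref{eq:nest} the function $h_\Pi$ is constant and nonempty on $B(x,\kappa)$. If in addition $\Pi$ does not link $x$ and $y$, then $h_\Pi$ $\kappa$-separates $x$ from $y$.

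\paragraph{Chains.}
Let $L=640\kappa^2$ and $\rho_j=j2^jL$. A \emph{$0$-chain} is a single point. For $j\ge1$, a \emph{$j$-chain} is a concatenation of two $(j-1)$-chains such that every point of the first is at distance between $2^{j-1}L$ and $3\rho_j$ from every point of the second.

A $j$-chain $(x_1,\dots,x_s)$ has $s=2^j$ points. By considering the level at which $x_a$ and $x_b$ are split, we see that
\begin{equation}\label{eq:spread}
\dist(x_a,x_b)\ge|a-b|\,L/2.
\end{equation}
Let $C_j$ be the number of $j$-chains with a given first point. Then $C_0=1$ and $C_j\le C_{j-1}^2(N+1)^{3\rho_j}$. By induction,
\begin{equation}\label{eq:count}
\ln C_j\le3j^22^jL\ln(N+1).
\end{equation}

\begin{claim}\label{claim:mgf}
Let $(x_1,\dots,x_s)$ be a chain, and let $W$ be the number of its points secured by $\Pi$. Then $\E e^{-W}\le e^{-s/25}$.
\end{claim}
\begin{proof}
Write $A_a=A_{x_a}(2)$. By \eqref{eq:overlap} and \eqref{eq:spread}, $\mu(A_a\cap A_b)\le2e^{-10|a-b|}$ for $a\ne b$. Let $g(\omega)$ be the number of sets $A_a$ that contain $\omega$, and let $Z=\{\omega:g(\omega)\ge2\}$. Then $\mu(A_a\cap Z)<0.001$ for every $a$.

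Let $Y_a$ be the indicator that $\Pi\setminus Z$ secures $x_a$, and let $X=\sum_{\omega\in\Pi\cap Z}g(\omega)$. If $Y_a=1$ and $\Pi$ misses $A_a\cap Z$, then $\Pi$ secures $x_a$. Hence $W\ge\sum_aY_a-X$. The variables $Y_1,\dots,Y_s,X$ depend on disjoint regions, so they are independent.

We have $\Pr[Y_a=1]\ge(1-e^{-0.499})e^{-3/2}>0.08$, so $\E e^{-Y_a}\le e^{-0.05}$. If $A_a$ and $A_b$ are the first and last sets containing $\omega$, then $g(\omega)\le b-a+1$. The exponential formula for Poisson processes therefore gives
\[
\ln\E e^X=\int_Z(e^g-1)\,d\mu\le\sum_{a<b}e^{b-a+1}\cdot2e^{-10(b-a)}\le0.001s.
\]
Multiplying these bounds proves the claim.
\end{proof}

\begin{claim}\label{claim:walk}
If a walk has steps of length at most $2\kappa$ and its endpoints are at distance at least $\rho_j$, then some $j$-chain consists of points of the walk.
\end{claim}
\begin{proof}
We use induction on $j$. The case $j=0$ is trivial. Let the walk start at $u$, and stop it at the first point $v$ with $\dist(u,v)\ge\rho_j$. What remains has diameter at most $2\rho_j+4\kappa\le3\rho_j$.

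Follow this walk from $u$ until it first reaches distance at least $\rho_{j-1}$ from $u$. Do the same backwards from $v$. By induction, each of these two subwalks contains a $(j-1)$-chain. They stay within distance $\rho_{j-1}+2\kappa$ of $u$ and $v$ respectively. So the distance between them is at least $\rho_j-2\rho_{j-1}-4\kappa=2^jL-4\kappa\ge2^{j-1}L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Take $d=\lceil C'\kappa^2\log^3N\rceil$ independent processes $\Pi_1,\dots,\Pi_d$, where $C'$ is a large constant. Call a point \emph{bad} if fewer than $d/50$ of them secure it. Let $j$ be the largest integer with $\rho_j\le\epsilon N/2$, and let $s=2^j$. For large $C$ we have $1\le j\le\log N$ and $\kappa\le\epsilon N/2$. We show that the following two events each have probability more than $1/2$.

\emph{(i) No $j$-chain consists entirely of bad points.} By Claim~\ref{claim:mgf} and Markov's inequality, a fixed chain is entirely bad with probability at most $e^{sd/50}e^{-sd/25}=e^{-sd/50}$. By the maximality of $j$ we have $N=O(jsL)$. So by \eqref{eq:count}, the number of $j$-chains is at most $2^NC_j=\exp(O(s\kappa^2\log^3N))$. A union bound applies if $C'$ is large.

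\emph{(ii) Every pair at distance at least $\epsilon N$ is linked by fewer than $d/50$ of the processes.} By \eqref{eq:overlap}, a fixed pair violates this with probability at most
\[
2^d\big(2e^{-\epsilon N/(32\kappa^2)}\big)^{d/50}\le\exp\big(-\epsilon Nd/(3200\kappa^2)\big),
\]
provided $C\ge3200/\epsilon$. For large $C'$ this is less than $4^{-N}/2$, and a union bound applies.

Fix processes satisfying both (i) and (ii). Join two bad points if they are at distance at most $2\kappa$. By (i) and Claim~\ref{claim:walk}, each connected component has diameter less than $\epsilon N/2$. Let $h_0(y)$ be the component that meets $B(y,\kappa)$, or a special symbol if there is none. There is at most one such component.

Now let $\dist(x,y)\ge\epsilon N$. If $x$ is not bad, then by (ii) some $\Pi_l$ secures $x$ and does not link it to $y$. So $h_{\Pi_l}$ $\kappa$-separates $x$ from $y$. If $x$ is bad, then $h_0$ is constant on $B(x,\kappa)$. Moreover $h_0(y)\ne h_0(x)$, since otherwise $\dist(x,y)<\epsilon N/2+\kappa\le\epsilon N$. Hence $h_0,h_{\Pi_1},\dots,h_{\Pi_d}$ is the required family.
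\end{proof}

We reduce the other distances to this case by hashing, as in protocols for Hamming distance \cite{HSZZ06}.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take the constant $C$ of Lemma~\ref{lem:top} to be an integer with $C\ge4$. Let $w=\lceil9\log(n+1)\rceil$ and $\Delta_0=Cr^2w$. Fix a scale $\Delta=2^a\Delta_0\le n$, where $a\ge0$ is an integer.

Throw the $n$ coordinates independently into $2^9\Delta$ buckets, and map $z$ to the vector of its parities on the buckets. Suppose $\Delta\le|z|<2\Delta$, and throw the $t=|z|$ coordinates of its support one at a time. Each lands in a bucket occupied by an earlier one with probability at most $2^{-8}$. So the probability of at least $t/4$ such collisions is at most $2^t2^{-2t}\le2^{-\Delta}$. With fewer collisions, at least $\Delta/2$ buckets contain exactly one coordinate of the support, and the image of $z$ has weight at least $\Delta/2$.

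Concatenate $w$ independent maps of this kind. This gives an $\mathbb F_2$-linear map $H$ into $\{0,1\}^N$, where $N=2^9w\Delta$. For a fixed $z$, at least half of the $w$ maps fail with probability at most $2^w2^{-\Delta w/2}\le2^{-\Delta w/4}$. There are at most $(n+1)^{2\Delta}<2^{\Delta w/4}$ choices of $z$. Hence some $H$ satisfies
\[
|Hz|\ge w\Delta/4=\epsilon N\qquad\text{whenever }\Delta\le|z|<2\Delta.
\]
Also, $H$ maps $B(x,r)$ into $B(Hx,\kappa)$ for $\kappa=rw$, and $N\ge C\kappa^2$. Compose the functions of Lemma~\ref{lem:top} with $H$. We obtain $O(r^2\log^5n)$ functions that $r$-separate all pairs at distance in $[\Delta,2\Delta)$. The union over the $O(\log n)$ scales is the required family.
\end{proof}

\subsection{An upper bound}

\begin{theorem}\label{thm:upper}
We have $\log sr(F\circ\xor)=O(\Phi+\log\log n)$ and $\log sr(F\circ\xor)=O(r)$.
\end{theorem}
\begin{proof}
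Take the family from Theorem~\ref{thm:sep}, and label the values of each function by distinct real numbers. Define
\[
\Gamma(x,y)=\sum_h\mathbf 1[h\text{ is constant on }B(x,r)]\,\big(h(x)-h(y)\big)^2.
\]
Each summand has rank at most $3$. The matrix $\Gamma$ is nonnegative. It vanishes when $\dist(x,y)\le r$ and is positive when $\dist(x,y)\ge\Delta_0$.

Apply Lemma~\ref{lem:sample} to the set of strings whose weight $t$ satisfies $\nm t<\Delta_0$. There are at most $2(n+1)^{\Delta_0}$ of them. We obtain a polynomial $p$ with $O(\Delta_0\log n/m(F)^2)$ monomials that has the sign of $F$ on this set. With $G$ as in Lemma~\ref{lem:basic}(4) and a large $\gamma>0$, let
\[
M(x,y)=p(x\oplus y)+\gamma\,G(x\oplus y)\,\Gamma(x,y)\,\Gamma(x,\bar y).
\]
Write $t=\dist(x,y)$. There are three cases.
\begin{itemize}
\item If $\nm t\le r$, the first term has the correct sign and the second vanishes.
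\item If $r<\nm t<\Delta_0$, the first term has the correct sign, and the second is zero or has the correct sign.
\item If $\nm t\ge\Delta_0$, the second term has the correct sign and dominates.
\end{itemize}
So $M$ sign represents $F\circ\xor$. The matrix $G(x\oplus y)$ has rank one, $r\le2^\Phi$, and $m(F)\ge2^{-25\Phi}$. Therefore $M$ has rank $2^{O(\Phi)}\log^{O(1)}n$. This proves the first bound.

The second bound is a direct application of \cite{GHIS25}. Let $D'$ be a predicate that is constant for $t>r$, and take $A_j$ from Theorem~\ref{thm:ghis}. For large $\gamma$, the matrix $\sum_{j=0}^{r+1}D'(j)\gamma^jA_j(x,y)^2$ has the sign of $D'(\dist(x,y))$, and its rank is $2^{O(r)}$. By \eqref{eq:factor}, on each parity class $D(t)$ is the product of such a predicate of $t=\dist(x,y)$ and such a predicate of $n-t=\dist(x,\bar y)$. Multiply the two corresponding matrices entrywise with the rank two indicator of the class, and add over the two classes.
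\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:lower}, \ref{thm:loglog} and~\ref{thm:upper} give $\log sr(F\circ\xor)=\Theta(\Phi+\min\{r,\log\log n\})$. Both $\log sr(F\circ\xor)$ and $\UPP(F\circ\xor)$ are at least $1$, and they differ by $O(1)$.
\end{proof}

\section{Consequences}

\subsection{Odd-even degree}

\begin{proof}[Proof of Proposition~\ref{prop:k}]
By Lemma~\ref{lem:basic}(1), $k\le2\Phi(1+\log r)\le4\Phi^2$. At least $k/2$ points of $T$ have $\nm i>k/4$, and they lie in $O(\log(2n/k))$ shells. The same lemma gives $\Phi=\Omega(k/\log(2n/k))$. For any $t$, the $j$th nearest point of $T$ has $1+|t-i|\ge j/2$. So $\Phi\le\sum_{j\le k}\log(1+n/j)=O(k\log(2n/k))$.

For tightness, note that every subset of $\{1,\dots,n-1\}$ is the set of sign changes of some predicate. If $k\ge n/8$, both bounds are $\Theta(k)$, so assume $k<n/8$. Taking $T$ to be $k$ consecutive integers around $n/2$ gives $\Phi\ge k\log(1+n/(4k))$, which attains the upper bound.

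For the lower bound, let $M$ be a power of two. Place $M$ equally spaced points in each interval $[2^j,2^{j+1})$ with $M\le2^j\le n/4$. A suitable $M=\Theta(k/\log(2n/k))$ gives at least $k$ points, and discarding the surplus only lowers $\Phi$. Fix $t$. The points with $\nm i\notin[\nm t/2,2\nm t]$ contribute $O(M)$, by a geometric series over the shells. The other $O(M)$ points have spacing $\Omega(\nm t/M)$. The two nearest to $t$ contribute $O(\log n)$, and for $a\ge3$ the $a$th nearest contributes $\log(1+O(M/a))$. Hence $\Phi=O(M+\log n)$, which is $O(M)$ when $k\ge\log^2n$.
\end{proof}

\subsection{Modular functions and Hamming distance}

\begin{proof}[Proof of Corollary~\ref{cor:mod}]
Here $T$ is a nonempty union of residue classes modulo $m$, restricted to $[1,n-1]$. So it has at least $\lfloor n/(2m)\rfloor\ge1$ points in $[n/4,3n/4]$, and these lie in at most two shells. By Lemma~\ref{lem:basic}(1), $\Phi=\Omega(n/m+\log n)$.

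For $A=\{0\}$, the set $T$ consists of the two classes $\pm1$. The four points nearest to a given $t$ contribute $O(\log n)$. For $a\ge5$, the $a$th nearest contributes $\log(1+O(n/(am)))$. Summing over $a=O(n/m)$ gives $\Phi=O(n/m+\log n)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hd}]
For both predicates, $1\le|T|\le2$ and $r=\Theta(\ell)$. Hence $\Phi=\Theta(\log(2\ell))$, and the logarithm of the sign rank is $\Theta(\log(2\ell)+\min\{\ell,\log\log n\})$.
\end{proof}

\subsection{Symmetric \textsf{AND} functions}

We run the padding argument of \cite{HQ17,AFK17} in the opposite direction.

\begin{proof}[Proof of Corollary~\ref{cor:and}]
We may assume $k\ge128$. At least $k/4$ of the points $t$ with $D(t-1)\ne D(t)$ have $\nm t\ge k/4$. They lie in $O(\log(2n/k))$ shells, each with $2^j\ge32$. Cut the $j$th shell into intervals of length $N/8$, where $N=2^{j-1}$. By pigeonhole, there are a power of two $N\ge16$ and an integer $a\in[2N,n-2N]$ such that $[a,a+N/8)$ contains $k'=\Omega(k/\log(2n/k))$ of these points.

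Let $b=a-3N/4$. For $x,y\in\{0,1\}^N$ of even weight,
\[
b+N-\frac{\dist(x,y)}2=b+|x\wedge y|+\frac{N-|x|}2+\frac{N-|y|}2.
\]
Each player can pad locally to $b+2N\le n$ bits so that the right side is the size of the intersection. Define a symmetric function $F'$ on $N$ bits whose predicate is $D(b+N-u)$ at weight $2u$, and $1$ at odd weights. Split $F'\circ\xor$ into four blocks according to the parities of $|x|$ and $|y|$. Two blocks are constant, and the other two are copies of a submatrix of $D(|x\wedge y|)$. Hence
\[
sr(F'\circ\xor)\le2\,sr\big(D(|x\wedge y|)\big)+2.
\]
Each of the $k'$ points $t$ gives a sign change of $F'$ at $i=2(b+N-t)+1$, which satisfies $N/4\le\min\{i,N-i\}<N/2$. These all lie in one shell, so $\Phi(F')\ge k'/2$. Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\end{document}
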